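# The minimal free resolution of $n+1$ general forms in large degree and in four variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the graded Betti numbers of $n+1$ general forms in $n$ variables, in characteristic zero, when $n$ is even and both $d_1$ and $d_1+\dots+d_n-d_{n+1}$ are large. This removes the maximal growth hypothesis from a theorem of Migliore and Miró-Roig. It also proves their conjecture on forms of equal degree for every even $n$ and all large degrees. For odd $n$, in the same range, we determine all but two Betti numbers. For $n=4$ we solve the problem in all degrees.

## 1. Introduction

Let $R=\Bbbk[x_1,\dots,x_n]$, with $\Bbbk$ of characteristic zero. Let $I$ be generated by general forms of degrees $2\le d_1\le\dots\le d_{n+1}$. (A linear generator only removes a variable.) Put $m_i=d_i-1$ and $m=m_{n+1}$. The Hilbert series of $R/I$ is known by Stanley [S] and Watanabe [W].

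### Previous results

Migliore and Miró-Roig [MM] began the study of the minimal free resolution $\mathbb F$ of $R/I$. When $\sum_{i=1}^{n+1}m_i$ is odd, all Betti numbers are now known, by Migliore, Miró-Roig and Nagel [MMN]; see also [D, §2].

We therefore assume that
$$\sum_{i=1}^{n+1}m_i=2\rho,\qquad\text{and put}\qquad t=\rho-m=\tfrac12(d_1+\dots+d_n-d_{n+1}-n+1).$$
The Betti table then agrees with that of the Koszul complex outside its last two rows, $\rho-1$ and $\rho$ [PR]. These two rows were found in [MM] for $n=3$. They were also found there for $n=4$, and for even $n$ with $t\gg0$, under the maximal growth hypothesis
$$d_2+\dots+d_n<d_1+d_{n+1}+n.\tag{$*$}$$
This hypothesis says that the linked Gorenstein algebra is compressed. For forms of one degree $a$ it reads $(n-3)a<n$, so it excludes almost all such cases.

Beyond this, [MMN] treats the case where $n=4$ and the linked algebra is relatively compressed with respect to a quadric. Diethorn et al. [DG] obtain bounds, and two further Betti numbers, for quadrics. Dannetun [D] resolves $n+1$ powers of general linear forms when one power is a square, which gives upper bounds for general forms.

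### New results

Let $\kappa_{ij}$ be the number of $i$-element subsets $S\subseteq\{1,\dots,n+1\}$ with $\sum_{s\in S}d_s=j$ if $j-i<\rho$, and let $\kappa_{ij}=0$ otherwise. Define integers $\gamma_q$ by
$$(1-z)^n\,\mathrm{Hilb}_{R/I}(z)-\sum_{i,j}(-1)^i\kappa_{ij}z^j=\sum_q(-1)^q\gamma_qz^{\rho+q}.$$
As we recall in §2,
$$\mathbb F_i=\bigoplus_jR(-j)^{\kappa_{ij}}\oplus R(-\rho-i+1)^{u_i}\oplus R(-\rho-i)^{v_i},\qquad v_q-u_{q+1}=\gamma_q.\tag{1}$$
The problem is to find the $u_i$ and $v_i$.

**Theorem A.** *For each $n\ge4$ there is a constant $c(n)$ such that, if $d_1\ge c(n)$ and $t\ge c(n)$, then*
$$(v_q,u_{q+1})=\begin{cases}(0,-\gamma_q)&\text{for } q\le n/2,\\ (\gamma_q,0)&\text{for } q\ge n/2+1.\end{cases}\tag{2}$$
*For even $n$ this gives every graded Betti number. For odd $n$ it gives all except the two with $q=(n+1)/2$, whose difference is known.*

**Theorem B.** *For $n=4$, formula (2) holds whenever $t\ge2$.*

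The other cases with $n=4$ are elementary. If $t\le0$, then $I$ is a complete intersection. If $t=1$, then $I$ is linked to a general complete intersection of type $(1,1,1,2)$. For degree reasons, the mapping cone of the two Koszul complexes is then minimal, apart from one cancellation when $d_1=2$. It gives $v_2=1$, so the bound $t\ge2$ is sharp.

**Corollary C.** *Conjecture 5.8 of [MM], that the resolution of $n+1$ general forms of the same degree $a$ has no redundant summand, holds for $n=4$ and all $a$. It also holds for every even $n$ and all $a\gg0$.*

*Proof.* For odd $a$, use (1) and (2). Each non-Koszul twist occurs in only one $\mathbb F_i$ and is at least $\rho+1$. The Koszul twists are $ia$ with $i\le n/2$, and these are smaller when $a\ge n$. For $(n,a)=(4,3)$ the only coincidence is inside $\mathbb F_2$. For even $a$, the same conclusion is read off from [MM, Theorem 5.4]. ∎

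Some restriction on $a$ is needed: for $(n,a)=(6,4)$, the resolution in [MM, Theorem 5.4] has $R(-12)$ in both $\mathbb F_2$ and $\mathbb F_3$. Our constant $c(n)$ is not effective, and we do not determine the middle pair for odd $n$.

The proof perturbs powers of linear forms. A syzygy that survives every perturbation solves an overdetermined system of $\mathfrak{sl}_2$-invariant differential equations. We show that this system has no solution in large degree. The main tools are Gabber's theorem [G] and a Noetherian argument modelled on Stafford's work on Weyl algebras [St].

## 2. Reduction to a kernel

We may take $\Bbbk=\mathbb C$. Let $B=R/(f_1,\dots,f_n)$, which has socle degree $2t+m$. Put $f=f_{n+1}$ and $M=B/fB$. By [S, W], $M$ vanishes above degree $\rho$.

The Koszul complex $K$ on the $n+1$ forms has homology modules $M$ and $N=(0:_Bf)(-m-1)$. Gorenstein duality gives $N_j\cong M_{2\rho+1-j}^*$, so $N$ vanishes below degree $\rho+1$. There is an exact sequence
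$$\operatorname{Tor}_{i-1}(N,\mathbb C)\to K_i\otimes\mathbb C\to\operatorname{Tor}_i(M,\mathbb C)\to\operatorname{Tor}_{i-2}(N,\mathbb C).$$
The first term vanishes in degrees $\le\rho+i-1$. The last vanishes in degrees $<\rho+i-1$, and by duality it has dimension $v_{n+2-i}$ in degree $\rho+i-1$. This proves (1), together with
$$0\le u_{q+1}\le v_{n+1-q}.$$
So (2) follows once $v_q=0$ for all $q\le n/2$.

Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_n$, and put $Q_E=\sum\theta_ix_i$. The space $\operatorname{Tor}_q(M,\mathbb C)_{\rho+q}$ is the cokernel of the Koszul map $\bigwedge^{q+1}R_1\otimes M_{\rho-1}\to\bigwedge^qR_1\otimes M_\rho$. Its dual is
$$Z_q(B,f)=\{\psi\in\Lambda^q\otimes B_t:\ f\psi=0,\ Q_E\psi=0\}.$$
Vanishing of $Z_q$ is an open condition on $(B,f)$. Multiplication by the $\theta_i$ shows that $Z_q=0$ implies $Z_{q-1}=0$.

**From now on $q=\lfloor n/2\rfloor$.** It suffices to find one pair $(B,f)$ with $Z_q(B,f)=0$.

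## 3. A first-order obstruction

Take $B=R/(x_1^{d_1},\dots,x_n^{d_n})$. As in [W], $n$ commuting copies of $\mathfrak g=\mathfrak{sl}_2$ act on $B$ by
$$E_i=x_i,\qquad H_i=2x_i\partial_i-m_i,\qquad F_i=m_i\partial_i-x_i\partial_i^2.\tag{3}$$
Thus $B=\bigotimes V_{m_i}$, where $V_j$ is irreducible of highest weight $j$. Let $E,H,F$ be the sums of these operators over $i$. The word *invariant* refers to this diagonal action. We use the invariants
$$C_{ij}=H_iH_j+2E_iF_j+2F_iE_j,\qquad \Box=\sum_{i,j}C_{ij}-m(m+2).$$

Put $P_j=B_j\cap\ker F$ and $P=P_t$. Since $B_t$ has weight $-m$, we have $P=B_t\cap\ker E^{m+1}$.

For $b\in B_{t+r}$ with $0\le r\le m$, define $\pi(b)\in P$ by requiring that $E^r\pi(b)$ be the $V_m$-isotypic component of $b$. Extend $\pi$ additively. It commutes with invariant operators, $\pi\Box=0$, and $\pi(Eb)=\pi(b)$ for $r<m$.

Put $Q_H=\sum\theta_iH_i$ and $Q_F=\sum\theta_iF_i$. The operators $Q_E,Q_H,Q_F$ anticommute, square to zero, and satisfy $[a,Q_b]=Q_{[a,b]}$. Commuting with $F$ shows that all three kill
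$$Z:=Z_q(B,E^{m+1})=\{\psi\in\Lambda^q\otimes P:\ Q_E\psi=0\}.$$
The operator
$$\Omega=EQ_HQ_F+HQ_FQ_E+FQ_EQ_H$$
is invariant. It equals $EQ_HQ_F$ on $\ker Q_E$.

**Lemma 1.** *Suppose $Z_q(B,f)\ne0$ for all $f\in R_{m+1}$. Then for every polynomial $h$ of degree $\le m$ there is $0\neq\psi\in Z$ with $\Omega\,\pi(h\psi)=0$.*

*Proof.* Homogenize $h$ with powers of $E$ to a form $g$ of degree $m$. The equations for $Z_q(B,E^{m+1}+sEg)$ have a nonzero solution for every $s$. So they have a polynomial solution $\psi+s\psi'+\cdots$ with $\psi\ne0$.

Then $\psi\in Z$ and $Q_E\psi'=0$, and $\chi=g\psi+E^m\psi'$ is killed by both $E$ and $Q_E$. Hence
$$\Omega\chi=[E,Q_HQ_F]\chi=-2Q_EQ_F\chi=0.$$
Therefore $\Omega g\psi=-E^{m+1}Q_HQ_F\psi'$. The right side has coefficients in $E^{m+1}B_{t-1}$, which has no $V_m$-component. ∎

We write derivatives of $h$ as subscripts. From $[F_j,h]=-h_jH_j-x_jh_{jj}$ and $[H_i,h]=2x_ih_i$ we obtain, for $\psi\in Z$,
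$$\Omega h\psi=-2EW_h\psi,\qquad W_h=\sum_{i<j}\theta_i\theta_j\big(h_{ij}(x_iH_j-x_jH_i)+x_ix_j(h_{ijj}-h_{iij})\big).\tag{4}$$
The operator $W_h$ commutes with $E$.

## 4. Invariant operators

Let $\mathbb K\supseteq\mathbb C$ be a field, and for now allow $m_i,m\in\mathbb K$. Let $\mathcal U$ be the algebra of differential operators generated by (3). It is the quotient of $U(\mathfrak g^n)\otimes\mathbb K$ by the $n$ Casimir relations, and we give it the PBW filtration. The symbols are
$$\sigma(E_i)=y_i,\quad \sigma(H_i)=2y_i\xi_i,\quad \sigma(F_i)=-y_i\xi_i^2,\quad \sigma(C_{ij})=-2y_iy_j(\xi_i-\xi_j)^2.$$
Setting $y_i=a_i^2$ and $\xi_i=b_i/a_i$ identifies $\operatorname{gr}\mathcal U$ with $\mathbb K[a,b]^{\{\pm1\}^n}$. Its Poisson bracket comes from a constant symplectic form in $(a,b)$.

Let $\mathcal O=\mathbb K[x_1,\dots,x_n]$ and $x=x_1\cdots x_n$. Let $\mathcal D=\bigoplus_{r\ge0}\mathcal D_r$ be the centralizer of $E$ in $\mathcal U$, where $\mathcal D_r$ has weight $2r$. It contains $\mathcal O$. The subalgebra $\mathcal A=\mathcal D_0$ of invariants has finitely generated associated graded ring, so it is Noetherian. On $\mathcal A$, PBW degree equals order as a differential operator.

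We need two facts about $\mathcal D$.

**(D1)** *$\mathcal D$ is a finitely generated $(\mathcal A,\mathcal O)$-bimodule.* By the first fundamental theorem, $\mathbb K[a,b]^E$ is generated by the $a_i$ and the $a_ib_j-a_jb_i$. Their squares are, up to scalars, the symbols of $x_i$ and $C_{ij}$. So $\operatorname{gr}\mathcal D$ is finite over the ring generated by these symbols.

**(D2)** *$\mathcal D\otimes_{\mathcal O}\mathcal O[x^{-1}]$ is the algebra $\mathcal W$ generated by the $x_i^{\pm1}$ and the $\partial_i-\partial_j$.* Indeed, $\mathcal W$ is the centralizer of $E$ among differential operators on the torus. Since $x_i\partial_i\in\mathcal U$, every $w\in\mathcal W$ has $wx^k\in\mathcal D$ for large $k$.

**Lemma 2.** *In the setting of §3, let $r\le m$. There is a scalar $\lambda_r\ne0$ such that, for $\delta\in\mathcal D_r$, the invariant*
$$T(\delta)=\lambda_r\sum_{k=0}^{2r}(-1)^k\operatorname{ad}_F^k(\delta)\operatorname{ad}_F^{2r-k}(E^r)$$
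*satisfies $T(\delta)u=\pi(\delta u)$ for all $u\in P$.*

*Proof.* Let $v\in V_{2r}$ be a highest weight vector and $u_*\in V_m$ a lowest weight vector. The module $V_{2r}\otimes V_m$ contains $V_m$ exactly once. The vector
$$w=\sum_k(-1)^kF^kv\otimes\operatorname{ad}_F^{2r-k}(E^r)u_*$$
is nonzero, has weight $-m$, and is killed by $F$. So the $V_m$-component of $v\otimes u_*$ is $\lambda_rE^rw$ for some $\lambda_r$. Now apply the $\mathfrak g$-map $V_{2r}\otimes V_m\to B$ that sends $v\otimes u_*$ to $\delta u$. Taking $\delta=E^r$ shows that $\lambda_r\neq0$. ∎

Let $L\supseteq\mathbb K$ be algebraically closed, and let $y\in(L^\times)^n$ satisfy $\sum y_i=1$. Put
$$\mathcal Q_y=\Big\{\xi\in L^n:\ \sum y_i\xi_i=\sum y_i\xi_i^2=0\Big\}.$$
This is a quadric cone of rank $n-1\ge3$. So it is irreducible, of dimension $n-2$.

Write $y\xi^k$ for $\sum y_i\xi_i^k\theta_i\in\Lambda^1_L$. At $(y,\xi)$ with $\xi\in\mathcal Q_y$, the symbols of $E,H,F$ are $1,0,0$. Thus
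$$\sigma(\Omega)=-2\,y\xi\wedge y\xi^2.\tag{5}$$
At such a point, only the term $k=2r$ contributes to the symbol of $T(\delta)$. On highest weight vectors of weight $2r$, the map $\operatorname{ad}_F^{2r}$ is a nonzero multiple of the Weyl involution $(E_i,H_i,F_i)\mapsto(-F_i,-H_i,-E_i)$. Hence, for $h$ homogeneous of degree $r$, the symbol of $T(W_h)$ in degree $2r-1$ is a nonzero constant times
$$\omega_h=\sum_{i<j}h_{ij}(y_1\xi_1^2,\dots,y_n\xi_n^2)\,y_iy_j\xi_i\xi_j(\xi_i-\xi_j)\,\theta_i\theta_j.\tag{6}$$

Let $\mathcal W_y=\mathcal W\otimes_{\mathcal O}L$ be the fibre at $y$, and put $\mathcal B=\mathcal W_y/\Box\mathcal W_y$. This is a left module over $\mathcal A_L=\mathcal A\otimes L$. For the order filtration,
$$\operatorname{gr}\mathcal B=L[\xi_i-\xi_j]/(p_y)=L[\mathcal Q_y],\qquad p_y=\sum_{i<j}y_iy_j(\xi_i-\xi_j)^2.$$
The image of $\operatorname{gr}\mathcal A_L$ in this domain contains all quadrics, and also the nonzero cubic $(\xi_1-\xi_2)(\xi_2-\xi_3)(\xi_3-\xi_1)$. So $\operatorname{gr}\mathcal B$ is finite and of rank one over that image. Every nonzero submodule of $\mathcal B$ is infinite-dimensional over $L$.

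**Lemma 3.**

1. *Every nonzero submodule $\mathcal B_1\subseteq\mathcal B$ has finite codimension.*
2. *Every homomorphism $\mathcal B_1\to\mathcal B$ is a scalar multiple of the inclusion.*
3. *Let $Y$ be a finite-dimensional vector space, and let $\mathcal S\subseteq\operatorname{Hom}_L(Y,\mathcal B)$ be a submodule with $\mathcal S(\eta)\neq0$ for all $0\ne\eta\in Y$. Then $\mathcal S$ has finite codimension.*

*Proof.* (1) Let $V\subseteq X=\operatorname{Spec}\operatorname{gr}\mathcal A_L$ be the support of $\operatorname{gr}(\mathcal B/\mathcal B_1)$. By the rank statement, $\dim V<n-2$. Gabber's theorem [G] says that the radical ideal of such a support is closed under the Poisson bracket.

Suppose $\dim V>0$, and choose a smooth point $z\in V$ other than the vertex. It comes from a nonconstant $\xi\in\mathcal Q_y$. Let $v=(a,b)$ be a lift of $(y,\xi)$.

The nonzero Plücker coordinates of $v$ are those with $\xi_i\ne\xi_j$, and they form a connected graph on $\{1,\dots,n\}$. So $v$ gives a smooth point of the cone over $\mathrm{Gr}(2,n)$, with trivial stabilizer in $\{\pm1\}^n/\pm1$. Hence $X$ is smooth of dimension $2n-3$ at $z$, with cotangent space $(\mathfrak gv)^\perp$.

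The radical of the Poisson form on this space is $\mathfrak gv\cap(\mathfrak gv)^\perp=\mathfrak g_\mu v$, where $\mu$ is the value of the moment map at $v$. Since $\sum y_i=1$, we have $\mu\ne0$, so the radical has dimension one. The conormal space of $V$ is isotropic, so it has dimension at most $n-1$. This gives $\dim V\ge n-2$, a contradiction.

(2) Let $\Gamma\subseteq\mathcal B^2$ be the graph, with the induced filtration. Since $\Gamma\cong\mathcal B_1$ and multiplicities do not depend on the good filtration, $\operatorname{gr}\Gamma$ has rank one. So each nonzero $L$-linear combination $\ell$ of the two projections is either injective or zero on $\operatorname{gr}\Gamma$. Up to a scalar, at most one is zero there.

Choose independent $\ell_1,\ell_2$ that are injective on $\operatorname{gr}\Gamma$. By (1), both give isomorphisms $\operatorname{gr}_k\Gamma\to\operatorname{gr}_k\mathcal B$ for large $k$. Some $\ell=\ell_1-c\ell_2$ then has a kernel on $\operatorname{gr}_k\Gamma$, and so vanishes on $\operatorname{gr}\Gamma$. Thus $\ell(\Gamma_{\le k})\subseteq\mathcal B_{\le k-1}$ for all $k$.

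But $\dim\mathcal B_{\le k}-\dim\Gamma_{\le k}$ is bounded, while $\dim\operatorname{gr}_k\mathcal B\to\infty$. So $\ell$ has a nonzero kernel on $\Gamma$. By (1), $\ell(\Gamma)$ is finite-dimensional, hence zero.

(3) By (1) and (2), in the quotient category by finite-dimensional modules, $\mathcal B$ is simple with endomorphism ring $L$. So, up to finite dimension, $\mathcal S$ equals $\operatorname{Hom}(Y/Y',\mathcal B)$ for some subspace $Y'$. For $\eta\in Y'$, the submodule $\mathcal S(\eta)$ is finite-dimensional, hence zero. Thus $Y'=0$. ∎

## 5. A general perturbation

We use the convention $\Lambda^{-1}=0$.

**Lemma 4.** *There is a form $h_0\in\mathbb C[x_1,\dots,x_n]$, depending only on $n$, with the following property. For all $L$ and $y$ as above, and all $0\ne\eta\in\Lambda_L^q$ with $y\wedge\eta=0$, there is $\xi\in\mathcal Q_y$ with distinct nonzero coordinates such that, for $\epsilon=y\wedge y\xi\wedge y\xi^2$ and $\omega=\omega_{h_0}$:*

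1. *multiplication by $\omega$ is injective on $\epsilon\wedge\Lambda_L^{q-3}$;*
2. *$y\xi\wedge y\xi^2\wedge\eta\notin\omega\wedge\epsilon\wedge\Lambda_L^{q-3}$.*

*Proof.* Fix $(y,\eta)$. We first show that the cubic $\Phi(\xi)=y\xi\wedge y\xi^2\wedge\eta$ does not vanish identically on $\mathcal Q_y$.

Since $y\wedge\eta=0$, adding a constant to all the $\xi_i$ does not change $\Phi$. So if $\Phi$ vanished on $\mathcal Q_y$, each of its coordinates would have the form $(\sum l_i\xi_i)\,p_y$. As $\Phi$ contains no squarefree monomial, we would have
$$l_i/y_i+l_j/y_j+l_k/y_k=0$$
for all distinct $i,j,k$. Since $n\ge4$, this forces $l=0$, and so $\Phi=0$. The coefficient of $\xi_i\xi_j^2$ then gives $\theta_i\theta_j\eta=0$ for all $i,j$. This is impossible, because $q\le n-2$.

Now take $\xi\in\mathcal Q_y$ with distinct nonzero coordinates and $\Phi(\xi)\ne0$. Let $U=L^n/\langle y,y\xi,y\xi^2\rangle$, and identify $\epsilon\wedge\Lambda_L^j$ with $\bigwedge^jU$. As $\eta$ is divisible by $y$, the form $\Phi(\xi)$ is a nonzero element of $\bigwedge^{q-1}U$.

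We have $\dim U=n-3\ge2q-3$. So a 2-form of maximal rank maps $\bigwedge^{q-3}U$ injectively into $\bigwedge^{q-1}U$, and its image is a proper subspace. Since $\bigwedge^{q-1}U$ is irreducible under $GL(U)$, some translate of this image misses $\Phi(\xi)$. Therefore (1) and (2) hold on a nonempty open set of 2-forms $\omega$.

Fix $k>n+2^n$. The map $[\xi]\mapsto[y\xi^2]$ is finite and $\dim\mathbb P\mathcal Q_y\ge1$. So we can choose $k$ vectors $\xi$ as above whose points $[y\xi^2]$ are distinct. Forms of degree $3k$ have arbitrary and independent Hessians at $k$ distinct points. By (6), the forms of degree $3k$ that fail for $(y,\eta)$ therefore lie in a subvariety of codimension at least $k$.

The pairs $(y,\eta)$ form a family of dimension less than $k$, so a general form works for all of them. The property is first-order, so a form that works over $\mathbb C$ works over every $L$. ∎

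## 6. Proof of Theorem A

Suppose the theorem fails. By §2, there is a sequence of degree vectors with $m_1,t\to\infty$, each satisfying the hypothesis of Lemma 1.

Along this sequence $\dim P\to\infty$. Indeed, $\dim P=\dim(\bigotimes_{i=1}^{n+1}V_{m_i})^{\mathfrak g}$, and these invariant spaces are the multigraded pieces of a domain. Put $s=\min(m_1,\lfloor t/2\rfloor)$. After subtracting $s$ from four of the $m_i$, no entry exceeds half the sum, so the corresponding piece is nonzero. Hence $\dim P\ge\dim(V_s^{\otimes4})^{\mathfrak g}=s+1$.

Fix a nonprincipal ultrafilter on the sequence, and let $\mathbb K$ be the ultrapower of $\mathbb C$. The sequences $m_i$ and $m$ define elements of $\mathbb K$, and we form the algebras of §4 with these parameters. They act on $\bigoplus_{r\in\mathbb Z}\mathbf B_{t+r}$, where boldface denotes an ultraproduct. Lemmas 1 and 2 and formula (4) now hold with no bound on degrees.

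For $h\in\mathcal O$ put $\Omega_h=\Omega\,T(h)\in\Lambda^2\otimes\mathcal A$.

### Step 1. One solution for all perturbations

Let $\mathcal F^j=\operatorname{Hom}(\Lambda^j,\mathcal A)$. This is a free left module of row vectors, and each row maps $\Lambda^j\otimes\mathbf P$ to $\mathbf P$. Elements of $\Lambda\otimes\mathcal A$ are regarded as matrices, by exterior multiplication.

Call a pair of submodules $\mathcal N\subseteq\mathcal F^q$, $\mathcal C\subseteq\mathcal F^{q+2}$ *admissible* if for every $h\in\mathcal O$ there is $0\ne\psi\in\mathbf Z$ with $\mathcal N\psi=0$ and $\mathcal C\Omega_h\psi=0$.

Let $\mathcal N_0$ consist of all rows that kill $\mathbf Z$, and let $\mathcal C_0=\mathcal F^{q+2}$. This pair is admissible by Lemma 1. Given an admissible pair $(\mathcal N_i,\mathcal C_i)$ and any $h_i\in\mathcal O$, put
$$\mathcal N_{i+1}=\mathcal N_i+\mathcal C_i\Omega_{h_i},\qquad \mathcal C_{i+1}=\{c\in\mathcal C_i:\ c\,\Omega_{h_i}\in\mathcal N_i\}.$$
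(In this section, subscripts on $h$ are indices.)

The new pair is admissible. To see this, fix $h$ and apply admissibility to $h_i+sh$ for all $s\in\mathbb K$. The modules are finitely generated, so this is a pencil of finite linear systems. Choosing $s$ general at each term of the sequence shows that, at almost every term, every member of the pencil has a nonzero solution. As in Lemma 1, we obtain $\psi,\psi'\in\mathbf Z$ with $\psi\neq0$, both killed by $\mathcal N_i$, such that
$$c\,\Omega_{h_i}\psi=0,\qquad c\,\Omega_h\psi+c\,\Omega_{h_i}\psi'=0\qquad(c\in\mathcal C_i).$$
For $c\in\mathcal C_{i+1}$ the last term vanishes, as required.

Start with the form $h_0$ of Lemma 4. Since $\mathcal F^q$ is Noetherian, we can choose $l\ge1$ and $h_1,\dots,h_{l-1}$ so that $\mathcal N_l$ is maximal. Then $\mathcal C_l\Omega_h\subseteq\mathcal N_l$ for all $h$. So there is a single $0\neq\psi\in\mathbf Z$ with
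$$\pi(c\,\Omega h\psi)=0\qquad\text{for all }c\in\mathcal C_l\text{ and }h\in\mathcal O.\tag{7}$$
Moreover, $\mathcal C_1/\mathcal C_l$ is filtered by the modules $\mathcal C_i/\mathcal C_{i+1}\cong\mathcal N_{i+1}/\mathcal N_i$ with $i\ge1$. These are subquotients of $\mathcal F^q/\mathcal N_1$.

### Step 2. The module $\mathcal C_l$ is large

*Claim: for $y$ and $\eta$ as in Lemma 4, there is $c\in\mathcal C_l$ such that $(c\,\Omega)(\eta)$ has nonzero image in $\mathcal B$.*

Take $\xi$ from Lemma 4, and let $z$ be the corresponding point of $\operatorname{Spec}\operatorname{gr}\mathcal A$. The invariant operators
$$Q_j=\sum_i\theta_iC_{ji}=H_jQ_H+2E_jQ_F+2F_jQ_E$$
kill $\mathbf Z$. Their symbols at $z$ span $\langle y,y\xi,y\xi^2\rangle$. So the common kernel of these symbols on $\Lambda_L^q$ is $\epsilon\wedge\Lambda_L^{q-3}$.

Consider the map
$$\Pi:(\mathcal F^{q+1})^n\oplus\mathcal F^{q+2}\to\mathcal F^q,\qquad(c_1,\dots,c_n,c)\mapsto\sum c_jQ_j+c\,T(W_{h_0}),$$
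with the source filtrations shifted by $2$ and by $2\deg h_0-1$. By (4), its image lies in $\mathcal N_1$, and the last component of any element of $\ker\Pi$ lies in $\mathcal C_1$. By Lemma 4(1), $\operatorname{gr}\Pi$ is surjective at $z$. This has two consequences.

First, $\operatorname{gr}\ker\Pi=\ker\operatorname{gr}\Pi$ near $z$. Indeed, let $\widetilde X$ be the cokernel of $\Pi$ on Rees modules, with Rees parameter $\hbar$. The quotient $\ker\operatorname{gr}\Pi/\operatorname{gr}\ker\Pi$ is the kernel of $\hbar$ on $\widetilde X$. Intersecting this kernel with the $\hbar^i\widetilde X$ gives a finite filtration by subquotients of $\widetilde X/\hbar\widetilde X=\operatorname{coker}\operatorname{gr}\Pi$, which vanishes at $z$.

Second, $z$ lies outside the characteristic variety of $\mathcal F^q/\mathcal N_1$, and hence outside that of $\mathcal C_1/\mathcal C_l$. So the submodule of $\ker\Pi$ whose last component lies in $\mathcal C_l$ has, near $z$, the same associated graded module as $\ker\Pi$. Its symbols therefore span the kernel of the matrix $\operatorname{gr}\Pi(z)$.

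The last components of vectors in that kernel are exactly the functionals that vanish on $\omega\wedge\epsilon\wedge\Lambda_L^{q-3}$. By Lemma 4(2) and (5), some $c\in\mathcal C_l$ therefore has $\sigma(c)\big(\sigma(\Omega)\wedge\eta\big)\ne0$ at $z$. This proves the claim.

### Step 3. Removing $\mathcal C_l$ from (7)

Define
$$\mathcal K=\{w\in\operatorname{Hom}(\Lambda^q,\mathcal D):\ \pi(wh\psi)=0\text{ for all }h\in\mathcal O\},\qquad \mathcal X=\operatorname{Hom}(\Lambda^q,\mathcal D)/\mathcal K.$$
By (D1), $\mathcal X$ is finitely generated over the Noetherian ring $\mathcal A\otimes\mathcal O$. The submodule $\mathcal K$ contains all rows of the forms $\Box w$, $w(E-1)$ and $wQ_E$. By (7) it also contains $\mathcal C_l\Omega$.

Every fibre $\mathcal X_y$ with $y\in(L^\times)^n$ is finite-dimensional. Indeed, it is zero unless $\sum y_i=1$. In that case, (D2) shows that it is a quotient of $\operatorname{Hom}(Y,\mathcal B)$, where $Y=\{\eta\in\Lambda_L^q:y\wedge\eta=0\}$. Step 2 and Lemma 3(3) now apply.

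Let $\mathcal A^\circ=U(\mathfrak g^n)^{\mathfrak g}$. This is a Noetherian $\mathbb C$-algebra that maps to $\mathcal A$. Let $I_p\subseteq\mathcal A^\circ$ be the two-sided ideal generated by the values of the standard polynomial of degree $2p$. By the Amitsur–Levitzki theorem, this polynomial vanishes on $s\times s$ matrices exactly when $s\le p$. Call a module *small* if some product of ideals $I_p$ kills it. Quotients and extensions of small modules are small.

We show that $\mathcal X'=\mathcal X[x^{-1}]$ is small. If not, choose an ideal $\mathfrak p\subset\mathcal O[x^{-1}]$ maximal such that $\mathcal X'/\mathcal X'\mathfrak p$ is not small. A prime filtration of $\mathcal O[x^{-1}]/\mathfrak p$ shows that $\mathfrak p$ is prime.

The generic fibre of $\mathcal X'/\mathcal X'\mathfrak p$ is finite-dimensional. So some $I_p$ maps this module into its torsion submodule, which is killed by some $g\notin\mathfrak p$. By maximality, $\mathcal X'/\mathcal X'(\mathfrak p,g)$ is killed by some product $I'$. Then $I_pI'$ kills $\mathcal X'/\mathcal X'\mathfrak p$, a contradiction.

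The $x$-torsion of $\mathcal X$ is killed by a fixed power $x^k$. It follows that $\mathcal Xx^k$ is small.

On the other hand, no nonzero vector of $\mathbf P$ is killed by any $I_p$. At each term of the sequence, $U(\mathfrak g^n)\to\operatorname{End}B$ is onto, and hence so is $\mathcal A^\circ\to\operatorname{End}P$. So $I_p$ maps onto $\operatorname{End}P$ once $\dim P>p$. As $I_p$ is finitely generated as a left ideal, the assertion passes to the ultraproduct.

Apply this to the image of $\mathcal Xx^k$ under $w\mapsto\pi(w\psi)$. For a nonzero coefficient $u\in\mathbf P$ of $\psi$, we get
$$\pi(\delta x^ku)=0\qquad\text{for all }\delta\in\mathcal D.\tag{8}$$

### Step 4. The contradiction

The computations below involve only bounded degrees. They hold at all late terms of the sequence, and hence in the ultraproduct.

First, $x^ku\ne0$. Suppose $\phi=gu\neq0$ for a monomial $g$ of degree $r$. Then $F^{2r+1}\phi=0$. If $x_i\phi=0$, then $x_i^{m_i}$ divides $\phi$, and the part of $F^{2r+1}\phi$ of degree $m_i-2r-1$ in $x_i$ is $F_i^{2r+1}\phi$. This is nonzero when $m_i>2r$. So $x_i\phi\ne0$, and we conclude by induction.

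Now put $r=nk$, and write $x^ku=\sum_{|j|\le r}E^{r-j}\phi_j$ with $\phi_j\in P_{t+j}$. Choose $j$ with $\phi_j\neq0$. A polynomial in $\Box$ isolates this summand. So (8) gives $\pi(g\phi_j)=0$ for all monomials $g$ of degree $|j|$.

*Case $j\ge0$.* The element $\phi'=E^{m-2j}\phi_j$ is nonzero and is killed by $E$. For each such $g$ we have $g\phi'\in E^{m+1}B_{t-1}$, so $g\phi'P=0$. Thus $\phi'$ annihilates $R_jP+EB_{t+j-1}=B_{t+j}$. This contradicts Gorenstein duality.

*Case $j<0$.* Here $\phi_j\notin EB$, but $g\phi_j\in EB$ for all such $g$. So there is $v\in B_s\setminus EB$, with $s<t$, such that $x_iv=Ew_i$ for all $i$. Since $E$ is injective on $B_{s+1}$, the form $\sum\theta_iw_i$ is $Q_E$-closed. By the Künneth formula, the cohomology of $Q_E$ at $\Lambda^0\otimes B$ and $\Lambda^1\otimes B$ has coefficients of degree at least $2t$. Hence $w_i=x_iw$ for some $w$, and then $v=Ew$. This is a contradiction.

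Theorem A is proved. ∎

## 7. Proof of Theorem B

Let $n=4$ and $t\ge2$, so that $q=2$.

### Step 1. Reduction to $m_i\ne t$ for $i\le4$, and $m\ge3$

Increase by one each $m_i\ge t$ with $i\le4$, and increase $m$ so that $t$ is unchanged. Suppose that $Z_2(R/J',f')=0$ for the new degrees, with $J'$ a monomial complete intersection and $f'$ general.

The ideal $G=J':f'$ is Gorenstein of socle degree $2t-1$, and it agrees with $J'$ below degree $t$. For $s\ge t+1$, duality gives
$$\beta_{1,1+s}(R/G)=\beta_{3,2t+2-s}(R/G)=\beta_{3,2t+2-s}(R/J')=0.$$
So $G$ is generated in degrees at most $t+1$.

Let $J_0$ be generated by the generators of $J'$ of degree at most $t$. Adding general elements of $G$ to $J_0$ gives a complete intersection $J$ of the original degrees. By linkage, $G=J:f$ with $\deg f=m+1$.

Any $\psi\in Z_2(R/J,f)$ lies in $\Lambda^2\otimes(G/J_0)_t$. Compute $\chi=Q_E\psi$ over $R/J_0$. Its coefficients are linear combinations of the generators of $J$ of degree $t+1$, and $Q_E\chi=0$ is a linear syzygy among these generators. A regular sequence of forms of degree at least $3$ has no such syzygy, so $\chi=0$. Hence $\psi\in Z_2(R/J',f')=0$.

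So we may assume $m_i\ne t$ for $i\le 4$. If now $m\le2$, then all $m_i<t$, and $2(m_4+1)\le2t\le3m_4$ forces all five forms to be cubics. That case satisfies $(*)$ and is proved in [MM]. So we may also assume $m\ge3$.

### Step 2. Strings

Let $\{i,j,k,l\}=\{1,2,3,4\}$. Each $P_s$ has a Clebsch–Gordan basis indexed by pairs $(a,b)$, where $V_a\subseteq V_{m_i}\otimes V_{m_j}$ and $V_b\subseteq V_{m_k}\otimes V_{m_l}$. Call the span of the basis vectors with $b$ fixed an *$ij$-string*.

On an $ij$-string, $C_{ij}$ is diagonal with distinct eigenvalues. The operator $Y_i=\sum_rC_{ir}$ preserves the string and changes $a$ by at most $2$, so it is tridiagonal. By the first fundamental theorem for three copies of $\mathfrak g$, these two operators generate all endomorphisms of the string. So every entry of $Y_i$ next to the diagonal is nonzero. The same holds for $X_{ij}=[C_{ij},Y_i]$, whose diagonal is zero. In particular, all eigenspaces of $Y_i$ and $X_{ij}$ on a string are one-dimensional.

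### Step 3. $\dim Z\le1$

Let $\iota=\sum\partial/\partial\theta_i$, so that $\iota Q_a+Q_a\iota=a$ for $a=E,H,F$. For $\psi\in Z$ put $\alpha=-\iota\psi/m$. Then $\psi=Q_H\alpha$ and $Q_F\alpha=0$.

The first cohomology of $Q_F$ is spanned by the $\theta_ix_i^{m_i}$, and $m_i\neq t$. So $\alpha=Q_F\phi$ with $\phi\in B_{t+1}$, and $F\phi=\iota\alpha=0$. It therefore suffices to show that
$$\{\phi\in P_{t+1}:\ Q_EQ_HQ_F\phi=0\}$$
has dimension at most one.

For distinct $i,j,k$, the commutator $[C_{ij},C_{ik}]$ is a multiple of the unique trilinear invariant, which is the coefficient of $\theta_i\theta_j\theta_k$ in $Q_EQ_HQ_F$. So any such $\phi$ satisfies $X_{12}\phi=X_{34}\phi=0$.

Let $\phi\ne0$, and let $(a,b)$ be maximal in its support for the product order, using the partition $12|34$. By Step 2, neither $(a+2,b)$ nor $(a,b+2)$ indexes a basis vector. Thus
$$a=\min(m_1+m_2,\ b+m-2),\qquad b=\min(m_3+m_4,\ a+m-2).$$
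Since $m>2$, these equations have only one solution. So one fixed coordinate is nonzero on every such $\phi\ne0$, which proves the bound.

### Step 4. The remaining class does not survive

Suppose $Z_2(B,f)\ne0$ for all $f$. By Step 3, Lemma 1 and (4), the generator $\psi=\sum_{i<j}\psi_{ij}\theta_i\theta_j$ of $Z$ satisfies $\pi(W_h\psi)=0$ whenever $\deg h\le3$.

For $h=x_i^sx_j$ with $s=1,2$, formula (4) gives $W_h=\frac12\theta_i\theta_j[C_{ij},x_i^s]$. Hence
$$[C_{ij},T(x_i^s)]\,\psi_{kl}=0.$$
The element $T(x_i^s)$ is an invariant of degree at most $2s$ for two copies of $\mathfrak g$: the $i$-th copy, and the sum of the others. These invariants are generated by $C_{ii}$, $\Box$ and $Y_i$. So $T(x_i^s)$ acts on $P$ as a polynomial in $Y_i$. This polynomial has degree exactly $s$, because on $\mathcal Q_y$ the symbol of $T(x_i^s)$ is a nonzero multiple of $(y_i\xi_i^2)^s$.

Let $v\neq0$ be the component of $\psi_{kl}$ in some $ij$-string. The equations for $s=1,2$ give $X_{ij}v=X_{ij}Y_iv=0$. So $v$ is an eigenvector of $Y_i$. Then $X_{ij}v=0$ shows that $v$ is also an eigenvector of $C_{ij}$. Hence the string is one-dimensional. By the Clebsch–Gordan rule, this happens only if $b=0$ or if one of $m_i,m_j,b,m$ is the sum of the other three.

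Apply this to $\psi_{1l}$, writing $b=m_1+m_l-2r$ with $r\le\min(m_1,t)$. Since $m_1$ is the smallest weight and $m$ the largest, either $r=m_1=m_l$ or $r=t$. In both cases $r=\min(m_1,t)$. So a nonzero $\psi_{1l}$ has the form
$$p(x_1,x_l)\,p'(x_i,x_j),$$
where $p$ and $p'$ are lowest weight vectors of degrees $r$ and $t-r$. The equations $Fp=Fp'=0$ show that every monomial of the relevant degree occurs in $p$ and in $p'$.

The equation $Q_E\psi=0$ gives $x_i\psi_{1l}\equiv x_l\psi_{1i}\pmod{x_1}$. If $\psi_{1l}\neq0$, the left side contains the monomial $x_ix_l^rx_j^{t-r}$. Every monomial on the right has degree $r$ in $x_i$. So $\psi_{1i}\ne0$ and $r=1$. Likewise $\psi_{1j}\neq0$. As $t\ge2$, we have $r\neq t$, and so $m_1=\dots=m_4=1$. Then $m=4-2t\le0$, which is absurd.

Therefore all $\psi_{1l}$ vanish. Now $Q_E\psi=Q_F\psi=0$ gives $E_1\psi_{ij}=F_1\psi_{ij}=0$ for $i,j\neq1$. Since $m_1\ge1$, this forces $\psi=0$, a contradiction. Theorem B is proved. ∎
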